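\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CC}{\mathcal C}
\newcommand{\CG}{\mathcal G}
\newcommand{\CL}{\mathcal L}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{appl}[subsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\begin{document}

\title{Descent of Deligne groupoids by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hinich's descent theorem says that the Maurer--Cartan simplicial set
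$\Sigma$ of non-negatively graded nilpotent dg Lie algebras commutes
with totalization up to homotopy. We give a short elementary proof.
Averaging the logarithms of the parallel transports from the vertices
of a simplex splits $\Sigma$, naturally and up to isomorphism, as the
product of the nerve of the Deligne groupoid and a contractible
simplicial vector space. The theorem follows because totalization
preserves products. No finiteness in the cosimplicial direction is
required.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A non-negatively graded nilpotent dg Lie algebra $\fh$ in
characteristic zero has a Deligne groupoid $\CC(\fh)$ and a simplicial
set $\Sigma(\fh)$ of Maurer--Cartan forms on simplices. To pass from
local to global deformation problems one needs to know how these
behave under the total space functor. The answer, conjectured by
Schechtman, is the following theorem of Hinich \cite[Theorem 4.1]{h}.

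\smallskip
{\em If a cosimplicial nilpotent non-negatively graded dg Lie algebra
$\fg$ has normalization zero in all large cosimplicial degrees, then
the natural map $\Sigma(\Tot\fg)\to\Tot\Sigma(\fg)$ is a homotopy
equivalence of Kan simplicial sets.}
\smallskip

We derive it from one formula. An $n$-simplex $x$ of $\Sigma(\fh)$ is
obtained from its value at the $i$-th vertex by a unique gauge
transformation $\gamma_i^x$ which is trivial at that vertex. The values
of the $\gamma_i^x$ at the other vertices form a simplex $\tau(x)$ of
the nerve $N\CC(\fh)$. The rest of the information in $x$ is exactly
the average
$$\mu(x)=\sum_{i=0}^n t_i\log\gamma_i^x ,$$
where the $t_i$ are the barycentric coordinates. More precisely,
$(\tau,\mu)$ is a natural isomorphism
$$\Sigma(\fh)\cong N\CC(\fh)\times V(\fh),$$
where $V(\fh)$ consists of the $\fh^0$-valued polynomials vanishing at
the vertices. A natural isomorphism, unlike a weak equivalence, passes
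to total spaces with nothing to check. The proof therefore needs no
fibrations, matching spaces, towers or homotopy groups, and no de Rham
theorem.

\subsection{Structure of the Sections}
Section~\ref{sigma} establishes the splitting, and Section~\ref{tot}
records two formal properties of total spaces. The theorem is proved
in Section~\ref{thm}. Section~\ref{app} states its consequence for
sheaves.

The proof in \cite{h} factors the comparison map through an auxiliary
bisimplicial algebra and applies a criterion for acyclic fibrations.
Fiorenza, Manetti and Martinengo \cite[\S2]{fmm} sketch another
argument, modelled on Getzler \cite{g}. It treats abelian algebras by
the Dold--Kan and Eilenberg--Zilber theorems and then compares
fibration sequences of homotopy limits. Bandiera \cite{ba} proves
descent for complete $L_\infty$-algebras, using homotopy transfer,
Reedy model structures and the tower of partial totalizations.
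Fiorenza, Iacono and Martinengo \cite{fim}, for isomorphism classes,
and Iacono, Lepri and Martinengo \cite{ilm}, for groupoids, reduce to
cosimplicial degrees $\leq2$ and compute there. These later papers
already dispense with Hinich's finiteness hypothesis. The last three
also allow components of negative degree, which we do not.

The two lemmas behind the splitting are known in substance.
Lemma~\ref{rigid} and the map $\tau$ are in \cite[2.2]{h}. We prove
the lemma by the usual induction of Goldman and Millson \cite{gm};
compare \cite{be}. Lemma~\ref{average} is a nilpotent form of the
centre of mass in a Lie group \cite{bk}. The idea of using simplicial,
functorial averages in unipotent groups is due to Yekutieli \cite{y};
see also \cite{ls} for averages in gauge actions. A splitting of the
same shape as ours can be extracted from Getzler's work on the Dupont
contraction \cite{g}, in the form of the formal Kuranishi theorem of
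\cite{ba}. The contribution of this note is the elementary splitting
by $\mu$ and the deduction of descent from it.

\subsection{Notations}
The ground field $k$ has characteristic zero. All dg Lie algebras are
non-negatively graded. We regard $[n]=\{0<\dots<n\}$ as a category.
For a groupoid $\CG$, we write $\CG^{[n]}$ for the groupoid of functors
$[n]\to\CG$; its objects are the $n$-simplices of the nerve $N\CG$.
The terms of a cosimplicial object $X$ are written $X^{(p)}$. A
monotone map $u$ acts by $u^*$ on simplicial objects and by $u_*$ on
cosimplicial ones.

From homotopy theory we use only the following facts \cite{gj}. The
nerve functor is fully faithful and preserves limits. It takes
groupoids to Kan simplicial sets and equivalences to homotopy
equivalences. Every simplicial group is Kan.

\section{Contents of a nilpotent dg Lie algebra}
\label{sigma}

\subsection{}
Let
$$\Omega_n=k[t_0,\dots,t_n,dt_0,\dots,dt_n]\big/
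\big(\textstyle\sum t_i-1,\ \sum dt_i\big).$$
These commutative dg algebras form a simplicial object, with
$u^*t_i=\sum_{u(j)=i}t_j$. By the polynomial Poincar\'e lemma, the
unit $k\to\Omega_n$ is a quasi-isomorphism.

Throughout this section $\fh$ is a nilpotent dg Lie algebra. Put
$$\MC(\fh)=\{x\in\fh^1\mid dx+\tfrac12[x,x]=0\},\qquad
\Sigma(\fh)_n=\MC(\Omega_n\otimes\fh).$$
The simplicial set $\Sigma(\fh)$ is called the {\em contents} of $\fh$
in \cite{h}. We identify $\fh$ with the constant forms in
$\Omega_n\otimes\fh$, and write $x(i)$ for the value of $x$ at the
$i$-th vertex.

\subsection{Deligne groupoid}
The group $G=\exp(\fh^0)$, with the Campbell--Hausdorff product, acts
on $\MC(\fh)$ by
$$e^\xi\cdot x=x+\sum_{r\geq0}\frac{(\ad\xi)^r}{(r+1)!}
\big([\xi,x]-d\xi\big),$$
see \cite{gm}. The {\em Deligne groupoid} $\CC(\fh)$ has object set
$\MC(\fh)$, and its arrows $x\to y$ are the $g\in G$ with
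$g\cdot x=y$. Since $\fh$ is non-negatively graded, the group
belonging to $\Omega_n\otimes\fh$ is
$G_n=\exp(\Omega_n^0\otimes\fh^0)$. It contains $G$ as the subgroup of
constants.

\begin{lem}\label{rigid}
For every vertex $i$, the evaluation functor
$\CC(\Omega_n\otimes\fh)\to\CC(\fh)$, $x\mapsto x(i)$, is fully
faithful.
\end{lem}

\begin{proof}
We must show that an arrow $a:x(i)\to y(i)$ extends to exactly one
arrow $x\to y$. Replacing $x$ by $a\cdot x$, we may assume that $a=1$
and $x(i)=y(i)$. Let $I\subset\Omega_n$ be the kernel of evaluation at
$i$; it is acyclic. The claim is now that $e^\xi\cdot x=y$ has exactly
one solution $\xi\in I^0\otimes\fh^0$.

We use induction on the nilpotency class, the case $\fh=0$ being
trivial. Let $\fz$ be the last non-zero term of the lower central
series. Over $\fh/\fz$ there is exactly one solution. Lift it to
$\xi\in I^0\otimes\fh^0$. Then any solution over $\fh$ has the form
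$\xi+z$ with $z\in(I\otimes\fz)^0$.

The error $w=e^\xi\cdot x-y$ vanishes modulo $\fz$ and at $i$, so it
lies in $(I\otimes\fz)^1$. It is central and is a difference of two
Maurer--Cartan elements, so $dw=0$. As $z$ is central,
$e^{\xi+z}\cdot x=y+w-dz$. The complex $I\otimes\fz$ is acyclic and is
zero in negative degrees. Hence $dz=w$ has exactly one solution.
\end{proof}

\subsubsection{Parallel transport}\label{transport}
Let $x\in\Sigma(\fh)_n$. By Lemma~\ref{rigid} there is a unique arrow
$$\gamma_i^x:x(i)\to x\quad\text{in }\CC(\Omega_n\otimes\fh)
\quad\text{with}\quad\gamma_i^x(i)=1 .$$
By uniqueness it is natural in $\fh$. For vertices $i,j$, an arrow
$g:x\to y$ and a monotone map $u:[m]\to[n]$ with $l\in[m]$, we have
\begin{align}
\gamma_i^x&=\gamma_j^x\,\gamma_i^x(j),\label{e1}\\
g\,\gamma_i^x&=\gamma_i^y\,g(i),\label{e2}\\
\gamma_l^{u^*x}&=u^*\gamma^x_{u(l)}.\label{e3}
\end{align}
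Indeed, in each line the two sides have the same source and target and
agree at one vertex, namely $j$, $i$ and $l$ respectively.

Define $\tau_n(x):[n]\to\CC(\fh)$ by sending $i$ to $x(i)$ and
$i\leq j$ to $\gamma_i^x(j)$. Evaluating \eqref{e1} at the vertices
shows that $\tau_n(x)$ is a functor. Evaluating \eqref{e2} at the
vertices shows that $\tau_n(g)=(g(i))_i$ is a natural transformation
$\tau_n(x)\to\tau_n(y)$. We obtain functors
$$\tau_n:\CC(\Omega_n\otimes\fh)\longrightarrow\CC(\fh)^{[n]},$$
natural in $\fh$ and, by \eqref{e3}, in $[n]$. Note that $\tau_0=\id$.

{\em Each $\tau_n$ is fully faithful.} Indeed, evaluation at $0$ is
fully faithful on its source by Lemma~\ref{rigid}, and on its target
because $\CC(\fh)$ is a groupoid.

On objects, the $\tau_n$ form a simplicial map
$\tau:\Sigma(\fh)\to N\CC(\fh)$.

\subsection{Splitting of $\Sigma(\fh)$}
Let $J_n\subset\Omega_n^0$ be the ideal of polynomials vanishing at
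all vertices. Then $V(\fh)_n=J_n\otimes\fh^0$ defines a simplicial
module $V(\fh)$ over the simplicial ring $\Omega^0_\bullet$. For
$x\in\Sigma(\fh)_n$ put
$$\mu(x)=\sum_{i=0}^n t_i\log\gamma_i^x .$$
Its value at the vertex $i$ is $\log\gamma_i^x(i)=0$, so
$\mu(x)\in V(\fh)_n$. By \eqref{e3},
$$u^*\mu(x)=\sum_i\sum_{u(l)=i}t_l\log u^*\gamma_i^x
=\sum_l t_l\log\gamma_l^{u^*x}=\mu(u^*x).$$
Thus $\mu:\Sigma(\fh)\to V(\fh)$ is a simplicial map, natural in
$\fh$.

\begin{lem}\label{average}
For any $a_0,\dots,a_n\in G$, the map
$$F:G_n\to\Omega_n^0\otimes\fh^0,\qquad
F(g)=\sum_{i=0}^n t_i\log(ga_i^{-1}),$$
is bijective.
\end{lem}

\begin{proof}
We use the same induction, with $\fz$ as above. The additive group
$\Omega_n^0\otimes\fz^0$ acts freely on the source and on the target.
The map $F$ is equivariant: $F(e^zg)=F(g)+z$, because $z$ is central
and $\sum t_i=1$. The induced map of orbit sets is the map $F$ for
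$\fh/\fz$, which is bijective by induction. Hence $F$ is bijective.
\end{proof}

\begin{prop}\label{split}
The natural map
$$(\tau,\mu):\Sigma(\fh)\longrightarrow N\CC(\fh)\times V(\fh)$$
is an isomorphism of simplicial sets.
\end{prop}

\begin{proof}
An $n$-simplex $s$ of $N\CC(\fh)$ is determined by the object $y=s(0)$
and the arrows $a_i:y\to s(i)$, where $a_0=1$. We have $\tau(x)=s$ if
and only if $x(0)=y$ and $\gamma_0^x(i)=a_i$ for all $i$. Therefore
$g\mapsto g\cdot y$ is a bijection from
$$P=\{g\in G_n\mid g(i)=a_i\text{ for all }i\}$$
onto $\tau^{-1}(s)$, with inverse $x\mapsto\gamma_0^x$.

For $g\in P$ and $x=g\cdot y$, formula \eqref{e1} gives
$\gamma_i^x=ga_i^{-1}$, so $\mu(x)=F(g)$. For any $g\in G_n$, the value
of $F(g)$ at the vertex $i$ is $\log(g(i)a_i^{-1})$, so
$P=F^{-1}(V(\fh)_n)$. By Lemma~\ref{average}, $\mu$ maps
$\tau^{-1}(s)$ bijectively onto $V(\fh)_n$.
\end{proof}

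\section{The total space functor}
\label{tot}

\subsection{Generalities}
Let $E(p,q)$ be contravariant in $[p]$ and covariant in $[q]$, with
values in sets, groupoids or dg Lie algebras. Its {\em end}
$\int_pE(p,p)\subset\prod_pE(p,p)$ consists of the families $(e^p)$
such that
$$u_*e^p=u^*e^q\ \text{ in }E(p,q)
\quad\text{for all monotone }u:[p]\to[q].$$
For groupoids this condition is imposed strictly, both on objects and
on arrows. The end is the inverse limit over the category $\mathcal M$
of \cite[3.1]{h}.

\subsection{Examples}

\subsubsection{}
For a cosimplicial simplicial set $X$, put
$$(\Tot X)_n=\int_p\Hom(\Delta^n\times\Delta^p,X^{(p)}).$$
This functor preserves products. The component $p=0$ gives a
projection $\Tot X\to X^{(0)}$. We write an $m$-simplex of
$\Delta^n\times\Delta^p$ as a pair $(u,v)$ of monotone maps
$u:[m]\to[n]$, $v:[m]\to[p]$.

\subsubsection{}\label{descent}
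For a cosimplicial groupoid $\CG$, put
$\Tot\CG=\int_p(\CG^{(p)})^{[p]}$. This is the groupoid of descent
data. Indeed, an object $(s^p)$ is determined by $a=s^0(0)$ and the
arrow $\theta:\partial^1a\to\partial^0a$ given by $s^1$, since $s^p$
must send $i\leq j$ to the image of $\theta$ under $(i,j):[1]\to[p]$.
This rule defines functors exactly when $\sigma^0\theta=\id$ and
$\partial^1\theta=\partial^0\theta\circ\partial^2\theta$. Likewise, an
arrow $(a,\theta)\to(a',\theta')$ is an arrow $a\to a'$ intertwining
$\theta$ and $\theta'$.

\subsubsection{}
For a cosimplicial dg Lie algebra $\fg$, put
$\Tot\fg=\int_p\Omega_p\otimes\fg^{(p)}$. Call $\fg$ {\em nilpotent}
if all $\fg^{(p)}$ are nilpotent, with a common bound on the class.
Then $\Tot\fg$ is nilpotent. Its differential and bracket are computed
componentwise, and hence so are the Maurer--Cartan equation, the group
law and the gauge action. Thus
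\begin{equation}\label{e4}
\CC(\Tot\fg)=\int_p\CC(\Omega_p\otimes\fg^{(p)}).
\end{equation}

\subsection{Two formal properties}

\begin{lem}\label{nerve}
For a cosimplicial groupoid $\CG$ we have $\Tot N\CG=N\Tot\CG$. A
simplex of this simplicial set is determined by its vertices and its
projection to $N\CG^{(0)}$.
\end{lem}

\begin{proof}
A map $\Delta^n\times\Delta^p\to N\CG^{(q)}$ is a functor
$[n]\times[p]\to\CG^{(q)}$, that is, an $n$-simplex of the nerve of
$(\CG^{(q)})^{[p]}$. Taking ends gives the first claim. If $(\eta^p)$
is an arrow of $\Tot\CG$, the component of $\eta^p$ at $i\in[p]$ is
the image of $\eta^0$ under $i:[0]\to[p]$. So $\Tot\CG\to\CG^{(0)}$ is
faithful, which gives the second claim.
\end{proof}

\begin{lem}\label{module}
A simplicial $\Omega_\bullet^0$-module is Kan and contractible. So is
the total space of a cosimplicial object in the category of such
modules.
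\end{lem}

\begin{proof}
A simplicial module $M$ is a simplicial group, hence Kan. The map
$\Delta^1\times M\to M$, $(u,m)\mapsto u^*(t_1)\,m$, is a homotopy
from $0$ to the identity. A total space of such modules is again one:
$f\in\Omega_n^0$ acts on an $n$-simplex $(\phi^p)$ by
$(f\phi)^p(u,v)=u^*(f)\,\phi^p(u,v)$.
\end{proof}

\section{The main theorem}
\label{thm}

Let $\fg$ be a nilpotent cosimplicial dg Lie algebra. This includes
the situation of \cite{h}, even if nilpotence there is understood
termwise. Indeed, if the normalization $\bigcap_i\ker\sigma^i$
vanishes in degree $p$, then the codegeneracies embed $\fg^{(p)}$ in a
product of copies of $\fg^{(p-1)}$. If this holds for all large $p$,
the nilpotency classes are bounded.

We recall Hinich's natural map $c:\Sigma(\Tot\fg)\to\Tot\Sigma(\fg)$.
An $n$-simplex $x$ of the source has components
$x^p\in\MC(\Omega_n\otimes\Omega_p\otimes\fg^{(p)})$. The map
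$c(x)^p:\Delta^n\times\Delta^p\to\Sigma(\fg^{(p)})$ sends an
$m$-simplex $(u,v)$ to the image of $x^p$ under
$$\Omega_n\otimes\Omega_p\to\Omega_m,\qquad
\alpha\otimes\beta\mapsto u^*\alpha\cdot v^*\beta .$$
We need only two properties of $c$, obtained by putting $n=0$ and
$p=0$ respectively.
\begin{itemize}
\item[(a)] On vertices, $c$ is the identity of
$\int_p\MC(\Omega_p\otimes\fg^{(p)})$.
\item[(b)] The composite of $c$ with the projection to
$\Sigma(\fg^{(0)})$ is $\Sigma(\pi)$, where $\pi:\Tot\fg\to\fg^{(0)}$
is the projection.
\end{itemize}

\begin{thm}\label{main}
The simplicial sets $\Sigma(\Tot\fg)$ and $\Tot\Sigma(\fg)$ are Kan,
and
$$c:\Sigma(\Tot\fg)\longrightarrow\Tot\Sigma(\fg)$$
is a homotopy equivalence.
\end{thm}

By \eqref{e4}, the functors $\tau_p$ of \ref{transport} define a
natural functor
$$T=\int_p\tau_p:\ \CC(\Tot\fg)\longrightarrow\Tot\CC(\fg).$$
The groupoid form of the theorem is obtained along the way,
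in~\ref{checkT}.

\begin{cor}\label{groupoid}
The functor $T$ is an equivalence of groupoids and is surjective on
objects.
\end{cor}

\subsection{Proof of the theorem}
Identify $\Tot N\CC(\fg)$ with $N\Tot\CC(\fg)$ by Lemma~\ref{nerve},
and consider the square
$$
\begin{CD}
\Sigma(\Tot\fg) @>{c}>> \Tot\Sigma(\fg)\\
@V{\tau}VV @VV{\Tot\tau}V\\
N\CC(\Tot\fg) @>{NT}>> N\Tot\CC(\fg).
\end{CD}
$$
It suffices to show that its corners are Kan, that the three arrows
other than $c$ are homotopy equivalences, and that it commutes.

\subsubsection{Checking the vertical arrows}
Apply Proposition~\ref{split} to $\Tot\fg$ and to each $\fg^{(p)}$.
Since the splitting is natural and $\Tot$ preserves products, we get
\begin{align}
\Sigma(\Tot\fg)&\cong N\CC(\Tot\fg)\times V(\Tot\fg),\notag\\
\Tot\Sigma(\fg)&\cong N\Tot\CC(\fg)\times\Tot V(\fg).\label{e5}
\end{align}
The vertical arrows are the first projections. The first factors are
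nerves of groupoids, and the second factors are Kan and contractible
by Lemma~\ref{module}. So all four corners are Kan, and the vertical
arrows are homotopy equivalences.

\subsubsection{Checking $T$}\label{checkT}
On objects, $T$ is the map $(x^p)\mapsto(\tau_p(x^p))$. This is the
map induced by $\Tot\tau$ on vertices, so it is surjective
by~\eqref{e5}.

Let $(\eta^p):T(x)\to T(y)$ be an arrow. Since $\tau_p$ is fully
faithful, $\eta^p=\tau_p(g^p)$ for a unique $g^p:x^p\to y^p$. For
$u:[p]\to[q]$, the arrows $u_*g^p$ and $u^*g^q$ of
$\CC(\Omega_p\otimes\fg^{(q)})$ have the same source and target. They
also have the same image $u_*\eta^p=u^*\eta^q$ under $\tau_p$, so they
are equal. Hence $(g^p)$ is an arrow $x\to y$, and it is the only one
mapping to $(\eta^p)$.

Thus $T$ is fully faithful and surjective on objects. This proves
Corollary~\ref{groupoid} and shows that $NT$ is a homotopy
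equivalence.

\subsubsection{Checking commutativity}
By Lemma~\ref{nerve}, it is enough to compare the two composites on
vertices and after projection to $N\CC(\fg^{(0)})$. By (a), both send
a vertex $(x^p)$ to $(\tau_p(x^p))$. By (b) and $\tau_0=\id$, their
projections are $\tau\circ\Sigma(\pi)$ and $N\CC(\pi)\circ\tau$. These
agree because $\tau$ is natural. This completes the proof of
Theorem~\ref{main}. \qed

\begin{rem}
The proof never uses the codegeneracies of $\fg$. It applies unchanged
to nilpotent semicosimplicial algebras, with all ends taken over
injective monotone maps.
\end{rem}

\section{Application to deformation theory}
\label{app}

Let $\CL$ be a sheaf of dg Lie algebras on a topological space, and
let $\{U_i\}$ be any open covering. Let $L$ be the total space of the
\v Cech cosimplicial algebra
$$[p]\mapsto\prod_{i_0,\dots,i_p}\CL(U_{i_0}\cap\dots\cap U_{i_p}).$$
Let $A$ be a commutative local artinian $k$-algebra with residue field
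$k$ and maximal ideal $\fm$.

\begin{appl}
There is an equivalence, natural in $A$, from $\CC(\fm\otimes L)$ to
the groupoid of descent data of the presheaf
$U\mapsto\CC(\fm\otimes\CL(U))$ with respect to $\{U_i\}$.
\end{appl}

\begin{proof}
Let $\fg$ be the \v Cech algebra tensored with $\fm$. It is nilpotent
because $\fm$ is. Since $\fm$ is finite dimensional, tensoring with it
commutes with products and ends. Hence $\Tot\fg=\fm\otimes L$, and
$\CC(\fg)$ is the \v Cech cosimplicial groupoid of the given presheaf.
Now apply Corollary~\ref{groupoid} and~\ref{descent}.
\end{proof}

\begin{thebibliography}{FMM}

\bibitem[Ba]{ba} R.~Bandiera, {\em Descent of Deligne--Getzler
$\infty$-groupoids}, arXiv:1705.02880.

\bibitem[Be]{be} A.~Berglund, {\em On exponential groups and
Maurer--Cartan spaces}, arXiv:2305.06904.

\bibitem[BK]{bk} P.~Buser, H.~Karcher, {\em Gromov's almost flat
manifolds}, Ast\'erisque {\bf 81} (1981).

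\bibitem[FIM]{fim} D.~Fiorenza, D.~Iacono, E.~Martinengo,
{\em Differential graded Lie algebras controlling infinitesimal
deformations of coherent sheaves}, arXiv:0904.1301.

\bibitem[FMM]{fmm} D.~Fiorenza, M.~Manetti, E.~Martinengo,
{\em Semicosimplicial DGLAs in deformation theory}, arXiv:0803.0399.

\bibitem[G]{g} E.~Getzler, {\em Lie theory for nilpotent
$L_\infty$-algebras}, Ann. of Math. {\bf 170} (2009), 271--301.

\bibitem[GJ]{gj} P.~Goerss, J.~F.~Jardine, {\em Simplicial homotopy
theory}, Progr. Math. {\bf 174}, Birkh\"auser, 1999.

\bibitem[GM]{gm} W.~Goldman, J.~Millson, {\em The deformation theory
of representations of fundamental groups of compact K\"ahler
manifolds}, Publ. Math. IH\'ES {\bf 67} (1988), 43--96.

\bibitem[H]{h} V.~Hinich, {\em Descent of Deligne groupoids},
Internat. Math. Res. Notices (1997), no.~5, 223--239;
arXiv:alg-geom/9606010.

\bibitem[ILM]{ilm} D.~Iacono, E.~Lepri, E.~Martinengo,
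{\em Deformations of morphisms of coherent sheaves}, arXiv:2605.19616.

\bibitem[LS]{ls} R.~Lawrence, M.~Siboni, {\em Universal averages in
gauge actions}, arXiv:1911.03907.

\bibitem[Y]{y} A.~Yekutieli, {\em An averaging process for unipotent
group actions}, arXiv:math/0505170.

\end{thebibliography}

\end{document}
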